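\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm,top=20mm,bottom=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Selection principle for the $N$-BBM with many traits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent 0pt
\parskip 4pt

\paragraph{Abstract} Consider $N$ branching Brownian particles in $\R^d$, whose coordinates are called traits. At each branching a trait is drawn at random, and the particle that is lowest in that trait is removed. Trait $i$ is drawn at rate $p_iN$. We prove a strong selection principle for this system. As $N\to\infty$, trait $i$ advances at speed $\sqrt{2p_i}$, as if it were the only trait, and the stationary empirical measure converges to the product of the minimal traveling waves. The limiting equation has an infinite dimensional family of traveling waves, and the particles select this one. The result persists when the number of traits grows with $N$, provided that $d=o(\log N)$. We also obtain the hydrodynamic limit when the direction of selection has an arbitrary law on the sphere. It solves a free boundary problem whose unknown is a moving convex set.

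\paragraph{Keywords} Selection principle. Hydrodynamic limit. Free boundary problems. Branching Brownian motion. Brunet--Derrida systems.

\section{Introduction}\label{s1}

The $N$-BBM is a branching Brownian motion (BBM) on the line, kept at size $N$ by deleting the leftmost particle at every birth. It was studied by Maillard \cite{Ma} as a model of the noisy fronts of Brunet and Derrida \cite{BD}. De Masi, Ferrari, Presutti and Soprano-Loto \cite{DFPS} found its hydrodynamic limit, a free boundary problem whose global solvability was later proved in \cite{BBP}. That problem has one traveling wave for each speed $v\ge\sqrt2$. The \emph{strong selection principle}, conjectured in \cite{Ma,GJ,DFPS}, says that the stationary particle system converges to the slowest wave. It was proved by Berestycki and Tough \cite{BT}.

A population is usually selected for several traits at once, and then selection on one trait interferes with the others. The individual removed for being worst in one trait may be the best in another. We ask how fast such a population advances, which shape it takes, and how many traits it can improve together.

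Let $m$ be a finite measure on the unit sphere $S^{d-1}$, with total mass $D>0$. There are $N$ particles performing independent Brownian motions in $\R^d$, and each one branches at rate $D$. At every branching an independent direction $\theta$ is drawn from $m/D$, and a particle minimizing $\theta\cdot x$ is removed. Call $X^1_t,\dots,X^N_t$ the positions and $\pi^N_t$ their empirical measure. The \emph{$N$-BBM with $d$ traits} is the case
\[
m=\sum_{i=1}^dp_i\,\delta_{e_i},\qquad p_i>0,\qquad D=p_1+\dots+p_d,
\]
where $(e_i)$ is the canonical basis. Its \emph{corner} $L_t\in\R^d$ has coordinates $L^i_t:=\min_j e_i\cdot X^j_t$. Seen from the corner, the process has a unique invariant law $\nu_N$, and $L_t/t$ converges to a velocity $v^N$; see Lemma \ref{erg}. If trait $i$ were alone, with branching rate $p_i$, its minimal speed and minimal wave would be
\[
c_i:=\sqrt{2p_i},\qquad w_i(x):=c_i^2\,x\,e^{-c_ix},\quad x>0 .
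\]
Our main result is the following selection principle.

\begin{theorem}\label{main}
Assume one of the following:

{\rm(A)} $d$ and $p_1,\dots,p_d$ do not depend on $N$;

{\rm(B)} $p_1=\dots=p_d=1$ and $d=d_N=o(\log N)$.

Then there is a constant $C$ such that, for large $N$ and all $i$,
\begin{equation}\label{speed}
|v^N_i-c_i|\le C\,(D/\log N)^{2/3}.
\end{equation}
Moreover, for every fixed $k\le d$, under $\nu_N$ the empirical measure of the first $k$ coordinates of the points $X^j-L$ converges weakly, in probability, to
\[
w_1(x_1)\cdots w_k(x_k)\,dx_1\cdots dx_k .
\]
\end{theorem}

The case $d=1$ is the selection principle of \cite{BT}. For $d\ge2$ the theorem says that the interference disappears. The traits become independent, although there is no recombination and all of them share one genealogy. The limiting equation does not force this independence: it has infinitely many traveling waves which are not products (Section \ref{s7}). Also, $|c|=\sqrt{2D}$ is the speed of BBM without selection, which no selection rule can exceed. So removing particles one trait at a time is asymptotically as efficient as selecting on the best linear index of the traits. The comparison of these two methods goes back to Hazel and Lush \cite{HL}.

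The hydrodynamic limit can be found for every $m$. Let $\rho$ be a probability measure on $\R^d$ and let $B$ be Brownian motion with initial law $\rho$.

\paragraph{Free boundary problem (FBP).} Find convex sets $K_t\subset\R^d$, with $\{(t,x):t>0,\ x\in K_t\}$ open, and a random unit vector $\Theta$ with the following properties. The time $\tau:=\inf\{t>0:B_t\notin K_t\}$ satisfies $B_\tau\in\partial K_\tau$, the vector $\Theta$ is an inner normal of a supporting hyperplane of $K_\tau$ at $B_\tau$, and
\begin{equation}\label{fbp}
P(\tau\in dt,\ \Theta\in d\theta)=e^{-Dt}\,dt\;m(d\theta).
\end{equation}
The solution at time $t$ is the probability measure $u_t:=e^{Dt}P(B_t\in\cdot\,,\ \tau>t)$.

Its density solves $\partial_tu=\frac12\Delta u+Du$ in $K_t$. When the boundary is smooth, $u$ vanishes on it, and \eqref{fbp} says that the Gauss map sends the flux $\frac12|\nabla u|\,dS$ to $m$. For uniform $m$ this makes $|\nabla u|$ proportional to the Gauss curvature. The FBP is thus a parabolic relative of Jerison's Minkowski problem for harmonic measure \cite{J}.

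\begin{theorem}\label{hydro}
Fix $d$, $m$ and $\rho$. The FBP has a solution for all times, and $\tau$ and $u$ are unique. If $\pi^N_0\to\rho$ weakly in probability, then $\pi^N_t\to u_t$ weakly in probability for every $t>0$.
\end{theorem}

For $d=1$ the existence and the convergence are due to \cite{DFPS,BBP} when $m=\delta_1$, and to Mercer \cite{Me} when particles are removed from both sides. The one-sided problem is an inverse first passage problem; see \cite{EJ}. In higher dimension, hydrodynamic limits are known for the Brownian bees \cite{BBNP} and for motionless particles with a scalar fitness \cite{At}. In those models the boundary is fixed by one real parameter and there is no family of waves to select from. Berestycki and Zhao \cite{BZ} study the shape of the cloud for linear and Euclidean fitness. We know of no earlier strong selection principle for a front that cannot be reduced to dimension one.

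The monotone couplings of \cite{DFPS} use the order of the line and are not available here. A single trait is not a Markov process, and the identity that gives tightness in \cite{BT} acquires terms of unknown sign. We show instead that the particles behave like Brownian motions killed at the \emph{walls} traced by the corner. Given the walls and the initial position, the traits are independent, and an inequality of Karlin--McGregor type \cite{KM} forces each wall to move at speed at least $c_i$. Since $|c|$ is the largest possible speed, all these inequalities are almost equalities, and this determines the profile. The idea of combining a speed bound with the stretching lemma of \cite{KPP} is taken from \cite{BT}.

Section \ref{s2} defines the walls and states the two propositions behind Theorem \ref{main}. Theorem \ref{hydro} is proved in Section \ref{s3}, and the two propositions in Sections \ref{s4} and \ref{s5}. Section \ref{s6} proves Theorem \ref{main}. Section \ref{s7} describes the other traveling waves and the questions that remain open.

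\section{Walls and hazards}\label{s2}

Outside Section \ref{s3} we consider the $N$-BBM with $d$ traits under (A) or (B). Constants $C$ may change from line to line and depend only on $\min p_i$ and $\max p_i$. Inequalities between vectors are coordinatewise.

\paragraph{Embedding in BBM.} Let the removed particles and their descendants go on moving and branching. This gives a BBM with rate $D$, made of $N$ independent families. The particles of the $N$-BBM are called \emph{alive}. The \emph{path} of a particle is the trajectory of its ancestors.

\begin{lemma}\label{erg}
For fixed $N$, the process seen from the corner has a unique invariant law $\nu_N$. From any initial configuration $L_t/t\to v^N:=E_{\nu_N}[L_1-L_0]$ almost surely, and
\begin{equation}\label{upper}
\sum_ic_iv^N_i\le\sum_ic_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take the particle with the largest first coordinate, and call that coordinate $x$. Consider the following event. The family of this particle branches $N-1$ times in $[0,1]$, always after time $1/2$, and its first coordinates stay above $x+2$ during $[1/2,1]$. The other particles do not branch, and their first coordinates increase by less than $1$. The first $N-1$ directions are $e_1$. This event has a positive probability which does not depend on the initial configuration. On it, the alive particles at time $1$ are those of the chosen family. This is Doeblin's condition, and it gives $\nu_N$ and convergence to it in total variation.

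Let $\Delta_j$ be the largest oscillation during $[j,j+1]$ of the BBM issued from the particles alive at time $j$. These variables are iid and integrable, and $L^i_j-\Delta_j\le L^i_t\le L^i_{j+1}+\Delta_j$ for $t\in[j,j+1]$. The ergodic theorem gives $L_t/t\to v^N\in(-\infty,\infty]^d$ under $\nu_N$, and hence from any configuration. Finally $c\cdot L_t\le c\cdot X^1_t$, and the BBM has speed $\sqrt{2D}=|c|$ in every direction. This proves \eqref{upper}, so $v^N$ is finite.
\end{proof}

\paragraph{Time scales.} Put
\[
n:=\lfloor N^{1/50}\rfloor,\qquad \delta:=1/n,\qquad \eta:=\delta^6,\qquad h:=\delta^{13}.
\]
The \emph{coarse} times are the multiples of $\delta$. The \emph{fine} times are the multiples of $h$ that are at least $\eta$.

\paragraph{One wall.} A \emph{wall} is a real function $\ell$ of the fine times. Let $P_y$ be the law of one dimensional Brownian motion from $y$, and let $\sigma$ be the first fine time $r$ with $B_r\le\ell_r$. For coarse $t$ define the \emph{hazard} and the conditioned law
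\[
q_t(y):=P_y(\sigma\le t+\delta\mid\sigma>t),\qquad \alpha_t:=P_0(B_t\in\cdot\mid\sigma>t).
\]

\begin{lemma}\label{km}
For $y\ge0$ we have $q_t(y)\le q_t(0)$, $\;E_0[B_t\mid\sigma>t]\le E_y[B_t\mid\sigma>t]$, and
\begin{equation}\label{dom}
P_y(B_{t+\delta}\in\cdot\,,\ \sigma>t+\delta\mid\sigma>t)\ \ge\ \frac{q_t(y)}{q_t(0)}\,\big(1-q_t(0)\big)\,\alpha_{t+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Take independent motions $B$ from $0$ and $B'$ from $y$. Exchanging them after their first meeting preserves their joint law. If $t<\sigma'\le t+\delta<\sigma$, they have met before $\sigma'$. Hence, for any Borel set $A$,
\begin{multline*}
P_0(B_{t+\delta}\in A,\ \sigma>t+\delta)\,P_y(t<\sigma\le t+\delta)\\
\le P_y(B_{t+\delta}\in A,\ \sigma>t+\delta)\,P_0(t<\sigma\le t+\delta).
\end{multline*}
Dividing by $P_0(\sigma>t)P_y(\sigma>t)$ gives \eqref{dom}, and $A=\R$ gives $q_t(y)\le q_t(0)$. Now consider $B'_t-B_t$ on the event $\{\sigma,\sigma'>t\}$. It is positive if the paths have not met, and symmetric if they have. This compares the means.
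\end{proof}

We use three more standard facts. Fix $p>0$ and $c=\sqrt{2p}$. The Harris--FKG inequality gives, for $s<t$,
\begin{equation}\label{fkg}
P_0(\sigma>t\mid\sigma>s)\ge P_0\big(B_r>\ell_r\text{ for all fine }r\in(s,t]\big),\qquad E_0[B_s\mid\sigma>s]\ge0.
\end{equation}
It also holds for walls in continuous time \cite{Ba}. Girsanov's formula and the reflection principle give, for $0\le a\le c$ and $b,t\ge1$,
\begin{equation}\label{line}
\begin{aligned}
P_1(B_r>ar,\ 0\le r\le t)&\ge C^{-1}t^{-3/2}e^{-a^2t/2},\\
P_0(B_r>ar+b,\ 1\le r\le t)&\ge C^{-1}t^{-3/2}e^{-a^2t/2-Cb^2}.
\end{aligned}
\end{equation}
Jensen's inequality applied to $e^{cB_t}$ gives, for any event $A$,
\begin{equation}\label{jensen}
E_y[B_t\mid A]\le y+\big(pt-\log P_y(A)\big)/c .
\end{equation}

\paragraph{The walls of the $N$-BBM.} Start from a deterministic configuration with $L_0=0$. For a fine time $r$, let $\ell^i_r$ be the point of $\eta\mathbb Z$ with
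\[
L^i_r+2\eta<\ell^i_r\le L^i_r+3\eta .
\]
Freeze these walls, and let $\bP$ be the law of an independent Brownian motion in $\R^d$ with initial law $\pi^N_0$. Let $\sigma_i$ be the first fine time with $B^i_r\le\ell^i_r$, and let $\sigma:=\min_i\sigma_i$.

\begin{proposition}\label{approx}
Let $T\ge1$ be an integer with $e^{DT}\le\sqrt n$, and let $z\in[-\infty,\infty)^d$. For $N$ large, uniformly in $T$, $z$ and the initial configuration, the following hold with probability at least $1-N^{-2}$, for all $i$ and all coarse $t\in(0,T]$.

{\rm(a)} $\ell^i_r\le L^i_t+2\delta^{1/3}$ for every fine $r\in(t-\delta,t]$.

{\rm(b)} $|1-e^{Dt}\bP(\sigma>t)|\le\delta^2$ and $\big|\pi^N_t(x>\ell_t+z)-e^{Dt}\bP(\sigma>t,\,B_t>\ell_t+z)\big|\le\delta^2$.

{\rm(c)} $\bP(\sigma_i\le t\mid\sigma>t-\delta)\ge p_i\delta(1-\sqrt\delta)$.
\end{proposition}

Let $\kappa_t$ be the law of $B_0$ under $\bP(\cdot\mid\sigma>t)$. It is carried by $[0,\infty)^d$. Given $B_0$ and $\{\sigma>t\}$, the coordinates of $B$ are independent. So (c) and Lemma \ref{km} give, for the hazard $q^i$ of the wall $\ell^i$,
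\begin{equation}\label{key}
p_i\delta(1-\sqrt\delta)\ \le\ \int q^i_t(x_i)\,\kappa_t(dx)\ \le\ q^i_t(0).
\end{equation}
The last term depends on the wall $\ell^i$ only. This is what separates the traits.

\paragraph{Rigidity of one wall.} Let $W(x):=(1+cx)e^{-cx}$ be the tail of the minimal wave with rate $p$.

\begin{proposition}\label{rigid}
Given $\eps>0$, for every large integer $T$ there is $\delta_0>0$ with the following property. Let $\delta<\delta_0$, and let $\ell$ be a wall on $(0,T]$ such that

{\rm(W1)} $q_t(0)\ge p\delta(1-\sqrt\delta)$ for coarse $t<T$;

{\rm(W2)} $\ell_r\le\ell_t+2\delta^{1/3}$ for coarse $t$ and fine $r\in(t-\delta,t]$;

{\rm(W3)} $\ell_r\le cr+T^{2/5}+1$ for fine $r$.

Then, for all but a fraction $\eps$ of the coarse times $t<T$,
\begin{equation}\label{good}
q_t(0)\le p\delta(1+\eps),\qquad \int_0^\infty\big|\alpha_{t+\delta}(\ell_{t+\delta}+x,\infty)-W(x)\big|\,dx\le\eps .
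\end{equation}
\end{proposition}

\paragraph{Sketch of proof of Theorem \ref{main}.} By \eqref{key} each wall satisfies (W1), and such a wall cannot move more slowly than $c_i$. Together with \eqref{upper}, this gives \eqref{speed}. In the stationary regime the walls then have no room to run ahead, so (W3) holds with high probability. By Proposition \ref{rigid}, at most times \eqref{key} is almost an equality and $\alpha^i_t$ is close to the minimal wave. Near equality in \eqref{key} means, by \eqref{dom}, that each trait has forgotten its initial value. The product form follows.

\section{Removal laws. Proof of Theorem \ref{hydro}}\label{s3}

In this section $d$ is fixed and $m$ is arbitrary. We consider finite measures $\Pi$ on $C([0,\infty),\R^d)\times[0,\infty)\times S^{d-1}$, with coordinates $(B,\tau,\Theta)$. Call $\Pi$ \emph{ordered} if
\begin{equation}\label{ord}
\Pi\otimes\Pi\big(\tau<\tau',\ \Theta\cdot B_\tau>\Theta\cdot B'_\tau\big)=0 .
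\end{equation}
In words, a path removed in direction $\Theta$ is not above any path that is still present. Call $\Pi$ a \emph{removal law} if it is ordered, $B$ is Brownian motion with initial law $\rho$, and $(\tau,\Theta)$ has the law \eqref{fbp}. Every solution of the FBP defines a removal law. Two-point conditions like \eqref{ord} are used for constrained optimal stopping in \cite{BEES} and for stable matchings in \cite{GK}.

Given a removal law, let $\Gamma_t$ be the support of $\Pi(B\in\cdot\,,\ \tau>t)$, and set
\[
\ell(t,\theta):=\inf_{\omega\in\Gamma_t}\theta\cdot\omega_t,\qquad K_t:=\{x:\theta\cdot x>\ell(t,\theta)\text{ for all }\theta\in S^{d-1}\}.
\]
If $\ell(t,\theta)<a$, then $\theta\cdot\omega_t<a$ for some $s>t$ and some $\omega\in\Gamma_s$. Hence $\ell$ is upper semicontinuous, and $\{(t,x):t>0,\ x\in K_t\}$ is open.

\begin{lemma}\label{struct}
Almost surely under a removal law:

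{\rm(i)} $\theta\cdot B_t\ge\ell(t,\theta)$ for all $\theta$ and all $t\le\tau$;

{\rm(ii)} $\Theta\cdot B_\tau=\ell(\tau,\Theta)$;

{\rm(iii)} $B_t\in K_t$ for all $0<t<\tau$.

In particular $\tau$ is the exit time of $(K_t)$, and $(K_t)$ solves the FBP.
\end{lemma}

\begin{proof}
The sets $\Gamma_t$ decrease, and almost surely $B\in\Gamma_t$ for all $t<\tau$. If $\Gamma_t\neq\bigcap_{s<t}\Gamma_s$, then $t$ is the first time at which $\Gamma_t$ misses some element of a countable base of the topology. There are countably many such times and $\tau$ has no atoms. So $B\in\Gamma_\tau$, which proves (i).

By \eqref{ord} and Fubini's theorem, almost surely the open set $\{\omega:\Theta\cdot\omega_\tau<\Theta\cdot B_\tau\}$ does not meet $\Gamma_\tau$. With (i), this gives (ii).

For (iii), fix a rational $s>0$. The set $H$ of paths with $\theta\cdot\omega_t\ge\ell(t,\theta)$ for all $\theta$ and all $t\le s$ is closed and convex. Let $\gamma_j(t):=(t\wedge1)e_j$. We can write $B=B^\perp+\xi\gamma_j$, with $\xi$ a standard Gaussian independent of $B^\perp$. A line parallel to $\gamma_j$ meets $H$ in an interval, and the endpoints of this interval have conditional probability zero. So, almost surely on $\{B\in H\}$, there is $\eps>0$ with $B\pm\eps\gamma_j\in H$ for all $j$. This implies $B_t\in K_t$ for $0<t\le s$. Since $\{\tau>s\}\subset\{B\in H\}$ by (i), we get (iii).
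\end{proof}

\begin{lemma}\label{uniq}
Under all removal laws with the same $\rho$ and $m$, the time $\tau$ is the same function of $B$.
\end{lemma}

\begin{proof}
Realize two removal laws with the same path $B$. Write $S=(\tau,\Theta)$, $S'=(\tau',\Theta')$ and $A:=\{(t,\theta):\ell(t,\theta)>\ell'(t,\theta)\}$. If $S'\in A$, then $\Theta'\cdot B_{\tau'}=\ell'(S')<\ell(S')$, so $\tau<\tau'$ by (i). If $\tau<\tau'$, then $\ell(S)=\Theta\cdot B_\tau>\ell'(S)$ by (ii) and (iii). Thus, almost surely,
\[
\{S'\in A\}\subset\{\tau<\tau'\}\subset\{S\in A\}.
\]
Since $S$ and $S'$ have the same law, these three events coincide, and
\[
E[\tau'-\tau;\ \tau<\tau']=E[\tau';\ S'\in A]-E[\tau;\ S\in A]=0 .
\]
So $\tau\ge\tau'$ almost surely, and by symmetry $\tau=\tau'$.
\end{proof}

\begin{lemma}\label{stab}
Let $\Pi_j$ be ordered measures whose marginals on $B$ and on $(\tau,\Theta)$ converge weakly to those of a removal law. Then a removal law exists, and $\Pi_j(B_t\in\cdot\,,\ \tau>t)\to e^{-Dt}u_t$ weakly for every $t>0$.
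\end{lemma}

\begin{proof}
The sequence is tight because its marginals are. The event in \eqref{ord} is open, so every limit point is a removal law. Apply Lemma \ref{uniq} and the fact that $\tau$ has no atoms.
\end{proof}

\paragraph{Proof of Theorem \ref{hydro}.} Let $t_j$ and $\theta_j$ be the time and direction of the $j$th removal. Let $B^j$ be the path of the removed particle, continued after $t_j$ by an independent Brownian motion. The measure
\[
\Pi^N:=\frac1N\sum_je^{-Dt_j}\,\delta_{(B^j,t_j,\theta_j)}
\]
is ordered. The points $(t_j,\theta_j)$ form a Poisson process of intensity $N\,dt\,m(d\theta)$. So the $(\tau,\Theta)$ marginal converges in probability to \eqref{fbp}.

Let $f$ be a bounded function of the path on a finite time interval, Lipschitz for the uniform norm. Let $f_t$ be its conditional Wiener expectation given the path up to time $t$. For $t\ge s\ge0$ put
\[
M_t:=\frac1N\Big(e^{-Dt}\sum_{\text{alive at }t}f_t+\sum_{s<t_j\le t}e^{-Dt_j}f_t(B^j)\Big).
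\]
A removal moves a term from the first sum to the second without changing it. Branchings compensate the decay of $e^{-Dt}$. So $M$ is a martingale, with limit $\Pi^N(f;\ \tau>s)$. Its jumps have size $O(e^{-Dt}/N)$ and occur at rate $DN$. Along each path $d\langle f\rangle_t\le\mathrm{Lip}(f)^2dt$, by the Clark--Ocone formula, and $f_t$ is constant after a fixed time. Hence $E(M_\infty-M_s)^2=O(1/N)$.

With $s=0$, this shows that the path marginal of $\Pi^N$ converges in probability to Wiener measure with initial law $\rho$. With $f=\varphi(B_s)$, it gives
\[
\pi^N_s(\varphi)-e^{Ds}\,\Pi^N\big(\varphi(B_s);\ \tau>s\big)\to0\quad\text{in probability}.
\]
Apply Lemma \ref{stab} along subsequences on which the two marginals converge almost surely. This gives a removal law and the convergence of $\pi^N_s$. Lemmas \ref{struct} and \ref{uniq} give existence and uniqueness for the FBP. \qed

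\section{Hydrodynamics of the walls. Proof of Proposition \ref{approx}}\label{s4}

The assumption on $T$ implies that $d$, $D$ and $T$ are at most $C\log N$. The walls depend on the whole evolution, so we need a law of large numbers which is uniform over all possible walls.

Call a family of walls \emph{admissible} if each $\ell^i_r$ lies in $\eta\mathbb Z$, within distance $N$ of the $i$th coordinate of some initial particle. For large $N$ there are at most $(3N^2/\eta)^{dT/h}\le\exp(n^{14})$ admissible families on $(0,T]$. Let $\sigma^-$ be defined like $\sigma$, with the walls $\ell^i-4\eta$. For a set $E$ of paths, let $Z_t(E)$ be $1/N$ times the number of BBM particles at time $t$ whose path is in $E$.

\paragraph{Typical events.} Each of the following fails with probability smaller than any power of $1/N$.

(G1) Up to time $T$, each coordinate of each path of the BBM oscillates by at most $\eta$ on intervals of length $h$, and by at most $\delta^{1/3}$ on intervals of length $\delta$. This follows from the many-to-one lemma and Gaussian tails, since $\eta^2/h=n$ and $\delta^{2/3}/\delta=n^{1/3}$.

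(G2) Each of the $N$ families has at most $n$ members at time $T$. Indeed, the family sizes are geometric with mean at most $\sqrt n$.

(G3) There are at most $2DN\eta$ removals in $[0,\eta]$. For each $i$, there are at least $p_iN\delta(1-\delta)$ removals in direction $e_i$ between consecutive coarse times in $[0,T]$. These numbers are Poisson variables.

(G4) We have $|Z_t(E)-e^{Dt}\bP(E)|\le\delta^3$ for all admissible walls, all coarse $t\in(0,T]$, and all sets $E$ of the form
\[
\{\sigma>t,\ B_t>\ell_t+z'\},\qquad\{\sigma^->t,\ B_t>\ell_t+z'\},\qquad\{\sigma^->t-\delta,\ \sigma_i\le t\},
\]
where $z'=z$ or $z'=(-\infty,\dots,-\infty)$. Indeed, for fixed $E$ the variable $Z_t(E)$ has mean $e^{Dt}\bP(E)$. It is an average of $N$ independent nonnegative terms, each bounded by a geometric variable of mean at most $\sqrt n$. By Bernstein's inequality the probability of a deviation $\delta^3$ is at most $2\exp(-N\delta^6/(Cn))\le2\exp(-n^{43}/C)$. A union bound concludes.

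From now on assume (G1)--(G4). By (G1), the walls of the $N$-BBM are admissible.

\paragraph{Proof of (a).} A particle alive at time $t$ has an ancestor alive at time $r$. So $L^i_t\ge L^i_r-\delta^{1/3}$ by (G1), and (a) follows.

\paragraph{Comparison of alive particles with the walls.} The path of a particle alive at time $t$ satisfies $\sigma^->t$, because $L_r>\ell_r-4\eta$.

Conversely, consider a particle removed in direction $e_i$ at a time $s>\eta$, and let $x$ be its $i$th coordinate at that time. Let $r$ be the first fine time after $s$. By (G1), $L^i_r\ge x-\eta$, while the descendants of the removed particle have $i$th coordinate at most $x+\eta<\ell^i_r$ at time $r$. So
\begin{equation}\label{ghost}
\sigma_i\le r\quad\text{for all the descendants of the removed particle.}
\end{equation}
The particles removed during $[0,\eta]$ have at most $2DN\eta n\le N\delta^4$ descendants at any time up to $T$, by (G2) and (G3). Therefore, for every Borel set $A$ and coarse $t\in(0,T]$,
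\begin{equation}\label{sand}
Z_t(\sigma>t,\ B_t\in A)-\delta^4\ \le\ \pi^N_t(A)\ \le\ Z_t(\sigma^->t,\ B_t\in A).
\end{equation}

The event $\{\sigma>t\}$ is contained in $\{\sigma^->t\}$, and is its translate by the path $r\mapsto4(r\wedge\eta)(1,\dots,1)$. This path has Cameron--Martin norm $4\sqrt{d\eta}$. By Pinsker's inequality, whatever the walls are,
\begin{equation}\label{cm}
e^{DT}\,\bP(\sigma\le t<\sigma^-)\le2\sqrt{nd\eta}\le\delta^2/2 .
\end{equation}

\paragraph{Proof of (b) and (c).} Item (b) follows from \eqref{sand}, (G4) and \eqref{cm}.

For (c), consider the particles removed in direction $e_i$ during $(t-\delta,t]$ and after time $\eta$. They have disjoint nonempty sets of descendants at time $t$. These descendants satisfy $\sigma^->t-\delta$ and, by \eqref{ghost}, $\sigma_i\le t$. Using (G3), (G4) and \eqref{cm},
\[
p_i\delta(1-\delta)-\delta^4\le Z_t(\sigma^->t-\delta,\ \sigma_i\le t)\le e^{Dt}\,\bP(\sigma>t-\delta,\ \sigma_i\le t)+\delta^2 .
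\]
By (b), $e^{Dt}\bP(\sigma>t-\delta)\le e^{D\delta}(1+\delta^2)$. Since $D\delta=o(\sqrt\delta)$, this gives (c). \qed

\section{Rigidity. Proof of Proposition \ref{rigid}}\label{s5}

We represent a law on $\R$ by its tail $U(x)$, the mass of $(x,\infty)$. A \emph{scheme} is a finite sequence of operations of two kinds: convolution with a Gaussian kernel, and the \emph{cut} $U\mapsto\min(bU,1)$ with $b\ge1$. A cut removes the leftmost mass and renormalizes. The barriers of \cite{DFPS} are of this type.

Let $u^0_t$ be the solution of the FBP with $d=1$, $m=p\delta_1$ and $\rho=\delta_0$. A scheme in which each cut follows a convolution removes the paths of a Brownian motion in an ordered way. So, by Lemma \ref{stab}, such schemes applied to $\delta_0$ converge to $u^0$ whenever the laws of their removal times converge to the exponential law of rate $p$.

The next lemma is the stretching lemma of \cite{KPP}, in the form we need.

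\begin{lemma}\label{stretch}
Let $U$ and $U^0$ be obtained by applying the same scheme to an arbitrary law and to $\delta_0$ respectively, or let $(U,U^0)$ be a pointwise limit of such pairs. If $U(x_1)=1$ and $U^0(x_0)<1$, then $U(x_1+x)\ge U^0(x_0+x)$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Fix $a$ and let $V:=U-U^0(\cdot-a)$. We claim that $V(x)>0$ implies $V(y)\ge0$ for all $y>x$. This holds initially, and it is preserved by cuts and by pointwise limits. For convolutions we may assume that $V\le0$ to the left of some $z$ and $V\ge0$ to its right. If $G$ is a Gaussian kernel, then $(G*V)(x)/G(x-z)$ is nondecreasing in $x$, so the property is preserved. Now take $a=x_1-x_0$, for which $V(x_1)>0$.
\end{proof}

The following convergence is known \cite{BT,BPT}. We include a short proof, whose last step is the Laplace transform relation of \cite{BBD}.

\begin{lemma}\label{heav}
Let $\ell^0_t$ be the left end of the support of $u^0_t$. Then $\ell^0_t$ is finite, and $u^0_t(\ell^0_t+x,\infty)\to W(x)$ as $t\to\infty$, for every $x\ge0$.
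\end{lemma}

\begin{proof}
Let $\bar x_t$ be the mean of $u^0_t$ and let $g(t):=\bar x_t-\ell^0_t$. Approximate $u^0_{s+t}$ and $u^0_t$ by schemes that agree during their last $t$ units of time. Lemma \ref{stretch}, with $x_1=\ell^0_{s+t}$ and $x_0\downarrow\ell^0_t$, gives $g(s+t)\ge g(t)$. This is trivial if $\ell^0_{s+t}=-\infty$.

By Lemma \ref{struct}, $B_\tau=\ell^0_\tau$. Optional stopping gives $e^{-pt}\bar x_t+\int_0^tpe^{-ps}\ell^0_s\,ds=0$, that is, $\bar x_t=p\int_0^tg(s)\,ds$. By \eqref{jensen}, $\bar x_t\le ct$. So $a:=p\lim g\le c$, and $\ell^0_t$ is finite. Since $\ell^0_t\le\bar x_t\le at$, the bounds \eqref{fkg} and \eqref{line} give $e^{-p(t-1)}\ge C^{-1}t^{-3/2}e^{-a^2t/2}$ for all $t\ge1$. Hence $a=c$.

It follows that $\ell^0_{t+s}-\ell^0_t\to cs$ as $t\to\infty$, and that $\ell^0_{t+s}-\ell^0_t\ge-c/p$. For $\lambda>0$, stop the martingale $\exp(-\lambda(B_{t+s}-\ell^0_t)-\lambda^2s/2)$ at $\tau$, on the event $\{\tau>t\}$. The stopped martingale is bounded, so
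\[
\int e^{-\lambda(x-\ell^0_t)}u^0_t(dx)=\int_0^\infty p\,e^{-(p+\lambda^2/2)s-\lambda(\ell^0_{t+s}-\ell^0_t)}ds\ \longrightarrow\ \frac{c^2}{(c+\lambda)^2}.
\]
This is the Laplace transform of $c^2xe^{-cx}$.
\end{proof}

\paragraph{Proof of Proposition \ref{rigid}.} We take $T$ large and then $\delta$ small, so that in particular $\delta^{1/3}T\le1$. Sums and averages are over the coarse times $t\in[1,T)$. Put $q_t:=q_t(0)$ and $U_t(x):=\alpha_t(\ell_t+x,\infty)$.

\emph{The excess hazard is small.} Let $\xi_t:=q_t-p\delta(1-\sqrt\delta)$, which is nonnegative by (W1). By \eqref{fkg}, \eqref{line} and (W3),
\begin{equation}\label{excess}
\sum q_t\le-\log P_0(\sigma>T\mid\sigma>1)\le pT+CT^{4/5},\qquad\text{hence}\qquad\sum\xi_t\le CT^{4/5}.
\end{equation}
So the first inequality in \eqref{good} fails for a fraction at most $CT^{-1/5}/\eps$ of the times.

\emph{Upper bound on the mean.} Let $\bar x_t$ be the mean of $\alpha_t$, and let $g_t:=\bar x_t-\ell_t=\int_0^\infty U_t$. By optional stopping,
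\[
\bar x_t=(1-q_t)\,\bar x_{t+\delta}+q_t\,E_0[B_\sigma\mid t<\sigma\le t+\delta].
\]
Since $B_\sigma\le\ell_\sigma$, (W2) gives
\begin{equation}\label{incr}
\bar x_{t+\delta}-\bar x_t\ge q_t\,(g_{t+\delta}-2\delta^{1/3}).
\end{equation}
We have $\bar x_1\ge0$ by \eqref{fkg}. With $y=T^{2/5}+2$, (W3) and \eqref{line} give $P_y(\sigma>T)\ge C^{-1}T^{-3/2}e^{-pT}$. So Lemma \ref{km} and \eqref{jensen} give $\bar x_T\le cT+CT^{2/5}$. Sum \eqref{incr}, and use (W1), \eqref{excess} and $g_t\ge0$. We obtain
\begin{equation}\label{mean}
\text{average of }g_{t+\delta}\ \le\ c/p+CT^{-3/5}.
\end{equation}
Note that $c/p=\int_0^\infty W$.

\emph{Lower bound on the profile.} Fix $\zeta>0$. By Lemma \ref{heav} there are an integer $s$ and a point $x_0>\ell^0_s$ such that
\[
\int_0^\infty\big(W(x)-u^0_s(x_0+x,\infty)\big)^+dx<\zeta .
\]
For coarse $t\ge s+1$, the law $\alpha_t$ is obtained from $\alpha_{t-s}$ by a scheme, with one convolution and one cut for each fine time. Let $U^0$ be the result of this scheme applied to $\delta_0$. Its removal time has the hazards $q_{t'}$, $t'\in[t-s,t)$. We continue it after time $s$ with cuts by the factor $e^{ph}$. If $\delta$ and $\Sigma_t:=\sum_{t-s\le t'<t}\xi_{t'}$ tend to zero, the law of this removal time tends to the exponential law of rate $p$. By Lemma \ref{stab}, there is therefore $\beta>0$, depending only on $p,s,x_0,\zeta$, such that $\delta<\beta$ and $\Sigma_t<\beta$ imply
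\[
U^0(x_0)<1,\qquad\int_0^\infty\big(W(x)-U^0(x_0+x)\big)^+dx<2\zeta .
\]
Lemma \ref{stretch} with $x_1=\ell_t$ then gives $\int_0^\infty(W-U_t)^+<2\zeta$. By \eqref{excess}, the fraction of times with $t<s+1$ or $\Sigma_t\ge\beta$ is at most $CsT^{-1/5}(1+1/\beta)$. At those times we use $\int_0^\infty(W-U_t)^+\le c/p$.

\emph{Conclusion.} We have
\[
\int_0^\infty|U_t-W|=g_t-c/p+2\int_0^\infty(W-U_t)^+ .
\]
By \eqref{mean} and the previous step, the average of the left side is at most $5\zeta$ when $T$ is large. Since $\zeta$ is arbitrary, Markov's inequality gives the second part of \eqref{good}. \qed

\section{Proof of Theorem \ref{main}}\label{s6}

\paragraph{A wall cannot be slow.} Fix a trait and drop its index. Let $T$ be as in Proposition \ref{approx} and assume that the conclusions of that proposition hold. We claim that there is $C_1$ such that, for every coarse $b\in(0,T]$,
\begin{equation}\label{record}
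L_t\ge(c-C_1b^{-2/3})\,t\quad\text{for some coarse }t\in(0,b].
\end{equation}
By \eqref{key}, for coarse $s<b$,
\begin{equation}\label{decay}
P_0(\sigma>b\mid\sigma>s)\le e^{-p(1-\sqrt\delta)(b-s)}.
\end{equation}

First let $b\ge b_0$, a large constant, and put $a:=c-b^{-2/3}$. Suppose that $L_t<at$ for all coarse $t\in(0,b]$. By Proposition \ref{approx}(a), $\ell_r\le ar+1$ for all fine $r\le b$. Then \eqref{fkg}, \eqref{line} and \eqref{decay} with $s=1$ give
\[
C^{-1}b^{-3/2}e^{-a^2b/2}\le Ce^{-pb}.
\]
This is false for large $b_0$, because $a^2b/2\le pb-cb^{1/3}/2$.

Now let $b<b_0$, and let $s$ be the last coarse time not exceeding $b/2$. Suppose that $L_t<-(K+2)b^{1/3}$ for all coarse $t\in(s,b]$. Then $\ell_r\le-Kb^{1/3}$ for all fine $r\in(s,b]$, and \eqref{fkg} and \eqref{decay} give
\[
1-2e^{-K^2b^{-1/3}/2}\le e^{-pb/4}.
\]
For a large constant $K$ this is false for all $b\in(0,b_0)$. So some coarse $t\in(b/2,b]$ has $L_t\ge-(K+2)b^{1/3}$. This proves \eqref{record}.

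By the Markov property we may apply \eqref{record} from every coarse time, and to every trait. To go from $s$ to $t$, use it repeatedly with $b$ equal to the time that remains until $t$. The total loss is at most $C_1\int_0^{t-s}b^{-2/3}db$. Thus, on an event $\mathcal G$ of probability at least $1-1/N$,
\begin{equation}\label{lower}
L^i_t-L^i_s\ge c_i(t-s)-3C_1(t-s)^{1/3}\quad\text{for all $i$ and all coarse }s<t\le T.
\end{equation}

\paragraph{The speed.} From now on the process starts from $\nu_N$, with $L_0=0$. The negative part of $L^i_T$ is at most the largest displacement of the $i$th coordinate in the BBM. That displacement has $L^2$ norm at most $C\log N$, by its exponential moment. Hence
\begin{equation}\label{bad}
E[L^i_T;\ \mathcal G^c]\ge-CN^{-1/2}\log N .
\end{equation}
Since $EL^i_T=Tv^N_i$, \eqref{lower} and \eqref{bad} give $v^N_i\ge c_i-CT^{-2/3}$. Choose $T=\lfloor\log n/(2D)\rfloor$. This is the lower bound in \eqref{speed}. In case (A), the upper bound follows from these lower bounds and \eqref{upper}. In case (B) all the $v_i^N$ are equal by symmetry, and \eqref{upper} gives $v^N_i\le c_i$.

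\paragraph{A wall cannot run ahead.} Now fix the integer $T$ and let $N\to\infty$. Under both (A) and (B) we have $e^{DT}\le\sqrt n$ for large $N$. On $\mathcal G$, by \eqref{lower},
\[
0\le\max_{t\le T\text{ coarse}}(L^i_t-c_it)\le\Xi_i:=L^i_T-c_iT+3C_1T^{1/3}.
\]
By \eqref{bad} and \eqref{speed},
\[
E[\Xi_i;\ \mathcal G]\le T(v^N_i-c_i)+3C_1T^{1/3}+o(1)=3C_1T^{1/3}+o(1).
\]
Markov's inequality gives $\limsup_NP(\Xi_i>T^{2/5})\le CT^{-1/15}$. By Proposition \ref{approx}(a), the wall $\ell^i$ satisfies (W3) outside an event of this probability. It satisfies (W1) by \eqref{key}, and (W2) by Proposition \ref{approx}(a).

\paragraph{The profile.} Fix $k$, a point $z\in(0,\infty)^k$ and a small $\eps>0$. Choose $T$ large. For large $N$, with probability at least $1-\eps$, Proposition \ref{rigid} applies to the walls $\ell^1,\dots,\ell^k$ and the conclusions of Proposition \ref{approx} hold. We apply the latter with $z$ and with $z-3\eta(1,\dots,1)$, both completed by $-\infty$ in the other coordinates. Then \eqref{good} holds for all $i\le k$, except at a fraction $k\eps$ of the coarse times. Let $t$ be a time at which it holds, and put $t':=t+\delta$.

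Under $\bP(\cdot\mid\sigma>t,\ B_0=x)$ the coordinates of $B$ are independent. By \eqref{dom}, the law of $B^i_{t'}$ is at least $\chi_i(x)\,\alpha^i_{t'}$, where
\[
\chi_i(x):=\frac{q^i_t(x_i)}{q^i_t(0)}\,\big(1-q^i_t(0)\big)\in[0,1].
\]
By \eqref{key} and \eqref{good}, $\int\chi_i\,d\kappa_t\ge1-2\eps$ for large $N$. Hence $\int\prod_{i\le k}\chi_i\,d\kappa_t\ge1-2k\eps$. So, under $\bP(\cdot\mid\sigma>t)$, the law of $(B^1_{t'},\dots,B^k_{t'})$ is within $2k\eps$ of $\alpha^1_{t'}\otimes\dots\otimes\alpha^k_{t'}$ in total variation. By Proposition \ref{approx}(b) and $D\delta\to0$, conditioning on $\{\sigma>t'\}$ instead changes this law by $o(1)$.

Let $W_i$ be the tail of $w_i$. It is Lipschitz and $W_i(0)=1$. Since tails are monotone, \eqref{good} implies
\[
\sup_{x\ge0}\big|\alpha^i_{t'}(\ell^i_{t'}+x,\infty)-W_i(x)\big|\le C\sqrt\eps .
\]
Define $F^N_t:=\pi^N_t(x_i>L^i_t+z_i\text{ for all }i\le k)$. Using Proposition \ref{approx}(b) and $0<\ell^i-L^i\le3\eta$, we get
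\[
\Big|F^N_{t'}-\prod_{i\le k}W_i(z_i)\Big|\le Ck\sqrt\eps+o(1).
\]
The law of $F^N_t$ does not depend on $t$. Averaging over the coarse times and taking expectations,
\[
\limsup_{N\to\infty}E\Big|F^N_0-\prod_{i\le k}W_i(z_i)\Big|\le Ck\sqrt\eps .
\]
Since $\eps$ and $z$ are arbitrary, the empirical measure converges weakly in probability to $w_1\otimes\dots\otimes w_k$. \qed

\section{Traveling waves}\label{s7}

\paragraph{The waves that are not selected.} For $v>0$ and $0<\lambda\le v^2/2$, let $w_{v,\lambda}$ be the probability density on $(0,\infty)$ proportional to $e^{-vx}\sinh(x\sqrt{v^2-2\lambda})$, or to $xe^{-vx}$ if $\lambda=v^2/2$. It is the quasi-stationary law with absorption rate $\lambda$ for Brownian motion with drift $-v$; see \cite{GJ}. Take $d\ge2$ and a velocity $v\in\R^d$ with $v_i>c_i$ for all $i$. Let $Q$ be any probability measure with mean $(p_1,\dots,p_d)$ on the set
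\[
\Big\{\lambda\in\R^d:\ 0<\lambda_i\le v_i^2/2,\ \ \sum_i\lambda_i=D\Big\}.
\]
Consider the density
\[
w^Q(x):=\int\prod_{i=1}^dw_{v_i,\lambda_i}(x_i)\,Q(d\lambda).
\]
Start Brownian motion from $w^Q$ and kill it outside $K_t=vt+(0,\infty)^d$. Given $\lambda$, the coordinates reach their walls at independent exponential times of rates $\lambda_i$. Averaging over $Q$ gives \eqref{fbp}, so $w^Q(x-vt)$ solves the FBP. If $w^Q$ were a product, the hitting times would be independent, and \eqref{fbp} would make them exponential with rates $p_i$. This happens only when $Q$ is a point mass. Thus each such velocity carries an infinite dimensional family of traveling waves with dependent traits. Theorem \ref{main} shows that the stationary particle system converges to none of them.

\paragraph{Open problems.} We have not proved that the condition $d=o(\log N)$ is sharp. We expect that $v^N_i$ stays below $c_i$ by a positive amount when $d$ is of order $\log N$. We also expect the exponent $2/3$ in \eqref{speed} to be improvable to $2$, which is the Brunet--Derrida exponent for one trait.

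Our proof of Theorem \ref{main} uses the orthogonality of the directions of selection, through \eqref{key}. For other measures $m$, Theorem \ref{hydro} gives the limiting evolution but says nothing about large times. Two natural cases are correlated traits, which correspond to non-orthogonal directions, and uniform $m$, for which we conjecture that $K_t$ converges to a ball.

\begin{thebibliography}{BEES18}

\bibitem[At25]{At} R. Atar. A Durrett--Remenik particle system in $\R^d$. arXiv:2507.13990, 2025.

\bibitem[Ba05]{Ba} D. Barbato. FKG inequality for Brownian motion and stochastic differential equations. \emph{Electron. Commun. Probab.}, 10, 2005.

\bibitem[BBD18]{BBD} J. Berestycki, \'E. Brunet and B. Derrida. Exact solution and precise asymptotics of a Fisher--KPP type front. \emph{J. Phys. A}, 51, 2018.

\bibitem[BBNP22]{BBNP} J. Berestycki, \'E. Brunet, J. Nolen and S. Penington. Brownian bees in the infinite swarm limit. \emph{Ann. Probab.}, 50, 2022.

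\bibitem[BBP19]{BBP} J. Berestycki, \'E. Brunet and S. Penington. Global existence for a free boundary problem of Fisher--KPP type. \emph{Nonlinearity}, 32, 2019.

\bibitem[BD97]{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E}, 56, 1997.

\bibitem[BEES18]{BEES} M. Beiglb\"ock, M. Eder, C. Elgert and U. Schmock. Geometry of distribution-constrained optimal stopping problems. \emph{Probab. Theory Related Fields}, 172, 2018.

\bibitem[BPT25]{BPT} J. Berestycki, S. Penington and O. Tough. Convergence and front position for an FKPP-type free boundary problem. arXiv:2511.23457, 2025.

\bibitem[BT24]{BT} J. Berestycki and O. Tough. Selection principle for the $N$-BBM. arXiv:2407.05792, 2024.

\bibitem[BZ18]{BZ} N. Berestycki and L. Z. Zhao. The shape of multidimensional Brunet--Derrida particle systems. \emph{Ann. Appl. Probab.}, 28, 2018.

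\bibitem[DFPS17]{DFPS} A. De Masi, P. A. Ferrari, E. Presutti and N. Soprano-Loto. Hydrodynamics of the $N$-BBM process. arXiv:1707.00799, 2017.

\bibitem[EJ16]{EJ} E. Ekstr\"om and S. Janson. The inverse first-passage problem and optimal stopping. \emph{Ann. Appl. Probab.}, 26, 2016.

\bibitem[GJ13]{GJ} P. Groisman and M. Jonckheere. Front propagation and quasi-stationary distributions: the same selection principle? arXiv:1304.4847, 2013.

\bibitem[GK21]{GK} M. Greinecker and C. Kah. Pairwise stable matching in large economies. \emph{Econometrica}, 89, 2021.

\bibitem[HL42]{HL} L. N. Hazel and J. L. Lush. The efficiency of three methods of selection. \emph{J. Heredity}, 33, 1942.

\bibitem[Je91]{J} D. Jerison. Prescribing harmonic measure on convex domains. \emph{Invent. Math.}, 105, 1991.

\bibitem[KM59]{KM} S. Karlin and J. McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9, 1959.

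\bibitem[KPP37]{KPP} A. Kolmogorov, I. Petrovskii and N. Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou, S\'er. Int. A}, 1, 1937.

\bibitem[Ma16]{Ma} P. Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. \emph{Probab. Theory Related Fields}, 166, 2016.

\bibitem[Me25]{Me} J. Mercer. Two-sided free boundary problems arising from branching-selection particle systems. arXiv:2510.12701, 2025.

\end{thebibliography}
\end{document}
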